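\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\title{\textbf{One Guard per Notch Suffices\\ to Search a Polyhedron}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the 3-dimensional \textsc{Searchlight Scheduling Problem}, segments on the boundary of a polyhedron turn half-planes of light in order to catch an arbitrarily fast intruder. Viglietta proved that $r^2$ such guards can search any polyhedron with $r>0$ reflex edges, or \emph{notches}. Viglietta and Monge had conjectured that one guard over each notch is always enough.

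We prove this conjecture, with no assumption on the genus and no assumption of general position. The guards move one at a time and never reverse direction, and their schedule depends on the polyhedron only through its dihedral angles. We also show that the bound is exact: for every $r>0$, some 0-genus polyhedron with $r$ notches cannot be searched by fewer than $r$ guards, wherever they are placed on its boundary. Finally, $2r-1$ guards can complete a search in less time than one full revolution of a searchlight, where the previous bound was $r^2+r$.
\end{abstract}

\section{Introduction}

\subsubsection*{Previous work}
Sugihara, Suzuki and Yamashita \cite{ssy} introduced the \textsc{Searchlight Scheduling Problem} in the plane. Each guard is a fixed point of a polygon and controls a rotating ray. The task is to plan the rotations so that any continuously moving intruder is eventually hit. Their one-way sweep strategy shows that guards on the boundary of a simple polygon can search it as soon as they see all of it. Bounds on the number of guards for polygons with holes were given in \cite{ysk}, and a decision algorithm in \cite{ogb}.

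Viglietta and Monge \cite{vm} carried the problem to polyhedra, replacing points with segments and rays with half-planes. The model was developed by Viglietta in \cite{vig} and in his thesis \cite{thesis}. The new difficulty is that an obstacle may cast a shadow inside a half-plane of light, and the intruder can cross the half-plane through that shadow. Guards that see the whole polyhedron may therefore be unable to search it, and deciding whether they are able is strongly NP-hard \cite{vig}. The following statement is Conjecture~1 of \cite{vm}, and it heads the list of open problems in \cite{vig}.

\begin{quote}
\textbf{Conjecture.} \emph{A non-convex polyhedron is searchable whenever each of its notches carries a guard.}
\end{quote}

It was proved in \cite{vig} for orthogonal polyhedra. For general polyhedra with $r$ notches, the best bound we are aware of is $r^2$ guards \cite{vig,thesis}. That bound comes from cutting the polyhedron into convex pieces with one plane per notch, as in Chazelle's decomposition \cite{chazelle}, and then spending up to $r$ guards on each cut to light it completely.

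\subsubsection*{Our contribution}
We prove the conjecture, and show that the worst-case number of guards for polyhedra with $r$ notches is exactly $r$.

Our proof also uses cutting planes, and it is indebted to the observation in \cite{vig} that each piece of a recursive decomposition touches a notch. However, we make no attempt to fill in the shadows. The decomposition appears only in the analysis, so the order of the cuts can be chosen \emph{after} the intruder's path is known. Cutting in the reverse of the order in which a path meets the planes, we find a notch that keeps the path in sight until the path reaches that notch's own plane.

Section~\ref{model} recalls the model. Section~\ref{basic} proves the geometric fact just described. In Section~\ref{strategies} we give the schedule and prove the conjecture (Theorem~\ref{main}), trade guards for time (Corollary~\ref{tradeoff}), and prove the matching lower bound (Theorem~\ref{lower}). Section~\ref{conclusions} lists some questions that remain.

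\section{Model definition}\label{model}
We work in the model of \cite{vig}.

\subsubsection*{Polyhedra}
A \emph{polyhedron} $\cP\subset\R^3$ is a finite union of closed tetrahedra with disjoint interiors, such that $\partial\cP$ is a connected 2-manifold. Thus $\cP$ is a compact connected 3-manifold with boundary. Each point of $\partial\cP$ is a vertex, or lies in the relative interior of an edge or of a face. Near a relative interior point of an edge, $\cP$ coincides with a dihedral wedge, and the edge is a \emph{notch} if the angle of this wedge exceeds $\pi$. Two points $x,y$ \emph{see} each other if the closed segment $[x,y]$ is contained in $\cP$.

Throughout, $\cP$ has $r>0$ notches. In particular it is not convex.

\subsubsection*{Searchlight scheduling}
\begin{definition}[Guard]
A \emph{guard} is a non-empty open segment $\ell\subset\partial\cP$. Its \emph{visibility region} $\cV(\ell)$ consists of the points that see some point of $\ell$.
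\end{definition}

\begin{definition}[Schedule]
A \emph{schedule} assigns to each guard $\ell$ a closed half-plane bounded by the line through $\ell$, varying continuously over a compact time interval $I$. At each time, $\ell$ \emph{illuminates} the points of $\cV(\ell)$ that lie in its current half-plane.
\end{definition}

\begin{definition}[Search schedule]
An \emph{evading path} for a schedule is a continuous map $g\colon I\to\cP$ such that, for every $t\in I$, no guard illuminates $g(t)$ at time $t$. A schedule with no evading path is a \emph{search schedule}. A multiset of guards can \emph{search} $\cP$ if it has a search schedule.
\end{definition}

When \emph{search time} is measured, each guard turns by at most $2\pi$ radians per second.

\subsubsection*{Angles around a notch}
Let $e$ be a notch, and let $2\beta_e$ be its internal dihedral angle, so that $\beta_e<\pi$. The guard \emph{over} $e$ is the relative interior $\ell_e$ of $e$. We write $\lambda_e$ for the line through $e$, and $\Pi_e$ for the full plane through $e$ that bisects the dihedral angle.

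Fix either sense of rotation about $\lambda_e$. Each half-plane bounded by $\lambda_e$ then has an angle in $(-\pi,\pi]$, measured from the half of $\Pi_e$ that enters $\cP$ along $\ell_e$. The two faces at $e$ leave it at angles $\pm\beta_e$. For $y\notin\lambda_e$, let $\theta_e(y)$ be the angle of the half-plane through $y$. We will use three facts.
\begin{enumerate}
\item[(A1)] If $y\in\cV(\ell_e)\setminus\lambda_e$, then $|\theta_e(y)|\leqslant\beta_e$, because a segment in $\cP$ from $\ell_e$ to $y$ must start inside the wedge at $e$. Since $\beta_e<\pi$, the real function $\theta_e$ is continuous on $\cV(\ell_e)\setminus\lambda_e$.
\item[(A2)] If moreover $y\in\Pi_e$, then $\theta_e(y)=0$, because (A1) excludes the value $\pi$.
\item[(A3)] When aimed at angle $\varphi\in[-\beta_e,\beta_e]$, the guard $\ell_e$ illuminates a point $y\in\cV(\ell_e)$ exactly when $y\in\lambda_e$ or $\theta_e(y)=\varphi$.
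\end{enumerate}

\section{Basic results}\label{basic}
Call a point \emph{generic} if it lies in the interior of $\cP$, on none of the planes $\Pi_e$, and on no plane containing a face. Generic points are dense in $\cP$.

\subsubsection*{Regions without notches}
The first lemma is a form of the classical principle that local convexity implies convexity, due to Tietze \cite{tietze} and Nakajima \cite{nakajima}. We include a proof, since guards have no endpoints and vertices need some care.

\begin{lemma}\label{convex}
Let $O\subseteq\R^3$ be open and convex, and let $x\in O$ be generic. Suppose that, for every notch $e$, the point $x$ sees no point of $\ell_e\cap O$. Then the connected component $R$ of $\cP\cap O$ containing $x$ is convex.
\end{lemma}

\begin{proof}
The set $R$ is relatively open in $\cP$, so it is a connected 3-manifold with boundary. Its interior $R\setminus\partial\cP$ is therefore connected and dense in $R$. Remove from this open set the finitely many lines that join $x$ to a vertex of $\cP$. The remaining open set $G$ is still connected and dense in $R$. Put
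\[
A=\{\,y\in G : [x,y]\cap\partial\cP=\emptyset\,\}.
\]
This set is open, and it is non-empty because it contains the points of $G$ near $x$.

We claim that $A$ is also closed in $G$. Let $y\in G$ be a limit of points of $A$. Then $[x,y]\subset\cP\cap O$. Suppose that this segment contains a point $q\in\partial\cP$, which must lie strictly between $x$ and $y$. By the definition of $G$, the point $q$ is not a vertex. By hypothesis, it is not in the relative interior of a notch. So it lies in the relative interior of a face or of a non-reflex edge. In both cases there is a face through $q$ whose plane has $\cP$ on one closed side in a neighborhood of $q$. A segment in $\cP$ passing through $q$ must then lie in that plane. This is impossible, since $x$ is generic. Hence $y\in A$.

Thus $A=G$. As $\cP$ is closed, $x$ sees every point of $R$. By the hypothesis on $x$, it follows that $R$ is disjoint from every $\ell_e$.

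Now let $x'$ be any generic point of $R$. Every point of $O$ seen by $x'$ belongs to $R$, so $x'$ also satisfies the hypothesis of the lemma, and sees all of $R$. By density, any two points of $R$ see each other. The segment joining them lies in $\cP\cap O$, and hence in $R$.
\end{proof}

\subsubsection*{Cutting in a prescribed order}
The next lemma is modeled on a single branch of the partition tree in \cite{vig}. What matters to us is that it holds for every order of the notches.

\begin{lemma}\label{cut}
Let $x$ be generic, and let $e_1,\dots,e_r$ be the notches in any order. Let $H_i$ be the open half-space bounded by $\Pi_{e_i}$ that contains $x$. Then there are an index $j$ and a closed convex set $C\subseteq\cP$ such that $C$ meets $\ell_{e_j}$ and contains the connected component of $x$ in
\[
\cP\cap H_1\cap\dots\cap H_j .
\]
\end{lemma}

\begin{proof}
We define open convex sets $\R^3=O_0\supseteq O_1\supseteq\dots\supseteq O_r$, all containing $x$. If $x$ sees some point $p_i\in\ell_{e_i}\cap O_{i-1}$, we say that $i$ is \emph{selected} and put $O_i=O_{i-1}\cap H_i$. Otherwise we put $O_i=O_{i-1}$.

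For no $i$ does $x$ see a point of $\ell_{e_i}\cap O_r$. If $i$ is selected, this is because $O_r\subseteq H_i$ and $H_i$ is disjoint from $e_i$. If $i$ is not selected, it is because $O_r\subseteq O_{i-1}$. By Lemma~\ref{convex}, the component $R$ of $x$ in $\cP\cap O_r$ is convex. Let $C$ be its closure.

Some index is selected, for otherwise $R=\cP$, which is not convex. Let $j$ be the last selected index. Then
\[
O_r=O_{j-1}\cap H_j\supseteq H_1\cap\dots\cap H_j ,
\]
so $R$ contains the component named in the statement. Both $x$ and $p_j$ lie in $O_{j-1}$, while $x\in H_j$ and $p_j\in\partial H_j$. Hence the half-open segment $[x,p_j)$ lies in $\cP\cap O_r$, and therefore in $R$. It follows that $p_j\in C\cap\ell_{e_j}$.
\end{proof}

\subsubsection*{Following a path}
For a continuous path $\gamma\colon[0,1]\to\cP$ and a notch $e$, let $\tau_e$ be the least $s$ such that $\gamma(s)\in\Pi_e$. If there is no such $s$, let $\tau_e=1$.

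\begin{lemma}\label{follow}
For every continuous path $\gamma\colon[0,1]\to\cP$ there are a notch $e$ and a convex set $C\subseteq\cP$ that meets $\ell_e$ and contains $\gamma([0,\tau_e])$. In particular,
\[
\gamma([0,\tau_e])\subseteq\cV(\ell_e).
\]
\end{lemma}

\begin{proof}
We first give the path a generic starting point. In a tetrahedron of $\cP$ containing $\gamma(0)$, choose a generic point $x\neq\gamma(0)$. Take it so close to $\gamma(0)$ that $[x,\gamma(0)]$ avoids every plane $\Pi_e$ that misses $\gamma(0)$. A plane $\Pi_e$ through $\gamma(0)$ meets this segment only at $\gamma(0)$, because it does not contain $x$. Extend $\gamma$ to $[-1,1]$ by letting it run along the segment from $x$ to $\gamma(0)$ during $[-1,0]$. Then $\gamma([-1,\tau_e))$ is disjoint from $\Pi_e$, for every notch $e$.

Number the notches so that
\[
\tau_{e_1}\geqslant\tau_{e_2}\geqslant\dots\geqslant\tau_{e_r},
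\]
and let $j$ and $C$ be given by Lemma~\ref{cut}. The set $\gamma([-1,\tau_{e_j}))$ is connected, contains $x$, and avoids the planes $\Pi_{e_1},\dots,\Pi_{e_j}$. So it lies in the component of $x$ in $\cP\cap H_1\cap\dots\cap H_j$, and hence in $C$. Since $C$ is closed, it also contains $\gamma(\tau_{e_j})$. Take $e=e_j$. Any point of $C\cap\ell_e$ sees all of $C$, which gives the last assertion.
\end{proof}

The lemma already shows that $r$ motionless searchlights confine the intruder to a convex region, whatever shadows they contain.

\begin{proposition}\label{static}
Place a guard over each notch and hold every guard at angle $0$. Then each path that avoids the illuminated points is contained in a convex subset of $\cP$.
\end{proposition}

\begin{proof}
Take $e$ and $C$ from Lemma~\ref{follow}. If $\gamma(\tau_e)$ were on $\Pi_e$, it would be illuminated, by (A2) and (A3). So $\tau_e=1$, and the whole path lies in $C$.
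\end{proof}

\section{Search strategies}\label{strategies}

\subsection{Searching general polyhedra}

\subsubsection*{Nested schedules}
Number the notches from $1$ to $r$ in any way, and start each guard $\ell_e$ along one of its two faces, at angle $-\beta_e$. The search has two phases.
\begin{enumerate}
\item In the order $r,r-1,\dots,1$, each guard turns to its bisector and stops.
\item In the order $1,2,\dots,r$, each guard continues to its other face and stops.
\end{enumerate}
The proof is no harder if guards that see no common point are allowed to move together, so we give the formal definition in that generality.

\begin{definition}[Ranking, nested schedule]
A \emph{ranking} assigns to each notch a \emph{rank} in $\{1,\dots,m\}$, in such a way that $\cV(\ell_e)\cap\cV(\ell_{e'})=\emptyset$ whenever $e\neq e'$ have the same rank. The corresponding \emph{nested schedule} has time interval $[-m,m]$. If $e$ has rank $i$, then at time $t$ the guard $\ell_e$ is aimed at angle $f_e(t)$, where
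\[
f_e(t)=
\begin{cases}
0 & \text{if } 0\leqslant t\leqslant i-1,\\
(t-i+1)\,\beta_e & \text{if } i-1\leqslant t\leqslant i,\\
\beta_e & \text{if } i\leqslant t\leqslant m,
\end{cases}
\qquad\text{and}\qquad f_e(-t)=-f_e(t).
\]
\end{definition}

Every numbering of the notches is a ranking with $m=r$, and its nested schedule is the two-phase schedule above.

\subsubsection*{Search strategy}
\begin{theorem}\label{main}
Every polyhedron with $r>0$ notches can be searched by the $r$ guards over its notches. In fact, every nested schedule is a search schedule.
\end{theorem}

\begin{proof}
Suppose that $g\colon[-m,m]\to\cP$ is an evading path for a nested schedule. We will apply Lemma~\ref{follow} to a path that starts at $g(0)$ and retraces $g$, sometimes forward and sometimes backward in time.

\paragraph{Choosing directions.}
For each rank $i$, at most one notch $e$ of that rank has $g(0)\in\cV(\ell_e)$. If there is one, then $g(0)\notin\lambda_e$ by (A3), and we choose $\sigma_i\in\{+1,-1\}$ so that
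\begin{equation}\label{sign}
\sigma_i\,\theta_e(g(0))\geqslant0 .
\end{equation}
If there is none, we put $\sigma_i=+1$. Thus $\sigma_i$ is the direction of time in which the searchlight of $\ell_e$ turns toward $g(0)$.

\paragraph{Retracing the path.}
Let $s_i=i/(m+1)$ for $0\leqslant i\leqslant m+1$. Let $c\colon[0,1]\to[-m,m]$ be linear between consecutive points $s_i$, and take at these points the values
\[
0,\quad \sigma_1,\quad 2\sigma_2,\quad\dots,\quad m\sigma_m,\quad -m\sigma_m .
\]
The last value serves only to make $c$ surjective. For $1\leqslant i\leqslant m$ we have $\sigma_i c(s_i)=i$, and $\sigma_i c(s)\geqslant-(i-1)$ for all $s\in[0,s_i]$. So, for any notch $e$ of rank $i$,
\begin{equation}\label{clock}
\sigma_i f_e(c(s_i))=\beta_e
\qquad\text{and}\qquad
\sigma_i f_e(c(s))\geqslant0\quad\text{for all } s\in[0,s_i].
\end{equation}
Define $\gamma=g\circ c$. Lemma~\ref{follow} gives a notch $e$ with $\gamma([0,\tau_e])\subseteq\cV(\ell_e)$. Let $i$ be its rank, and put $s^*=\min\{\tau_e,s_i\}$.

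\paragraph{Capture.}
For $s\in[0,s^*]$, the point $\gamma(s)$ lies in $\cV(\ell_e)$. It does not lie on $\lambda_e$, or it would be illuminated at all times. By (A1), the function
\[
h(s)=\sigma_i\,\bigl(\theta_e(\gamma(s))-f_e(c(s))\bigr)
\]
is defined and continuous on $[0,s^*]$. By \eqref{sign}, $h(0)\geqslant0$. We also have $h(s^*)\leqslant0$, as follows.
\begin{itemize}
\item If $s^*=s_i$, then \eqref{clock} and (A1) give $h(s^*)=\sigma_i\theta_e(\gamma(s_i))-\beta_e\leqslant0$.
\item If $s^*<s_i$, then $s^*=\tau_e<1$, so $\gamma(s^*)\in\Pi_e$. Now (A2) and \eqref{clock} give $h(s^*)=-\sigma_i f_e(c(s^*))\leqslant0$.
\end{itemize}
Hence $h(s)=0$ for some $s\in[0,s^*]$. At time $t=c(s)$ we have $g(t)\in\cV(\ell_e)$ and $\theta_e(g(t))=f_e(t)$. By (A3), the guard $\ell_e$ illuminates $g(t)$ at time $t$, a contradiction.
\end{proof}

For arbitrary sets of guards, a search may require a guard to reverse direction, or two guards to turn at the same time \cite{vig}. Theorem~\ref{main} shows that neither is needed when every notch is guarded.

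\subsubsection*{Improving search time}
During each of the $2m$ unit intervals of a nested schedule, no guard turns by more than $\max_e\beta_e<\pi$. The schedule can therefore be run in less than $m$ seconds. A ranking is just a proper coloring of the intersection graph of the regions $\cV(\ell_e)$, which gives the following bound. (Coloring a related graph was suggested in \cite{vig} for orthogonal polyhedra.)

\begin{corollary}\label{chromatic}
The guards over the notches can search $\cP$ in less than $\chi$ seconds, where $\chi\leqslant r$ is the chromatic number of the intersection graph of their visibility regions.\qed
\end{corollary}

In \cite{vig}, a search time below one second is obtained with $r^2+r$ guards, by letting some guards stand still while others sweep. The same device now costs at most one extra guard per notch.

\begin{corollary}\label{tradeoff}
For $0\leqslant k<r$, every polyhedron with $r$ notches can be searched by $r+k$ guards in less than $r-k$ seconds. In particular, $2r-1$ guards can search it in less than one second.
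\end{corollary}

\begin{proof}
Put $m=r-k$. Give $m$ of the notches the distinct ranks $1,\dots,m$, and place one guard over each of them, moving as in a nested schedule. Over each remaining notch $e$ place two guards. One stays at angle $0$, and the other turns uniformly from $-\beta_e$ to $\beta_e$ during $[-m,m]$. This schedule can also be run in less than $m$ seconds.

Suppose that $g$ is an evading path. Define $c$ and $\gamma$ as in the proof of Theorem~\ref{main}, using the ranked notches, and let $e$ be given by Lemma~\ref{follow}. If $e$ has a rank, that proof gives a contradiction. Otherwise, the motionless guard over $e$ forces $\gamma(\tau_e)\notin\Pi_e$, so $\tau_e=1$. Since $c$ is surjective, $g$ stays in $\cV(\ell_e)\setminus\lambda_e$ at all times. By (A1), $\theta_e\circ g$ is continuous with values in $[-\beta_e,\beta_e]$. At some time it equals the angle of the turning guard, and then the intruder is illuminated.
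\end{proof}

\subsection{A matching lower bound}
In the plane, polygons with one pocket per reflex vertex show that $r$ point guards may be needed \cite{orourke}. Extruding such a polygon does not immediately give the same bound here, because a guard lying on a base of the prism may see into several pockets. We use pockets from which only a small part of the boundary is visible.

\begin{theorem}\label{lower}
For every $r>0$ there is a 0-genus polyhedron with exactly $r$ notches that cannot be searched by fewer than $r$ guards.
\end{theorem}

\begin{proof}
We construct a polyhedron containing $r$ points, no two of which lie in the visibility region of the same guard.

\paragraph{Central room.}
Take a convex polyhedron with at least $r$ triangular faces, such as a bipyramid, and erect a sufficiently flat pyramid on each of $r$ of these faces. The result is a convex polyhedron $\mathcal K$ in which the apexes $v_1,\dots,v_r$ have degree three, and no two of them share a face. For $i\neq j$, the midpoint of $[v_i,v_j]$ is interior to $\mathcal K$, since a face containing it would contain both $v_i$ and $v_j$.

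\paragraph{Pockets.}
For each $i$, fix affine coordinates $(x,y,z)$ with origin $v_i$, such that $\mathcal K$ is contained in the octant $x,y,z\geqslant0$ and coincides with it near $v_i$. For small $\varepsilon>0$, define
\[
\mathcal Q_i=\{\,x\geqslant0,\ \ y\geqslant0,\ \ -\varepsilon\leqslant z\leqslant0,\ \ x+y+z\leqslant\varepsilon\,\}.
\]
These convex polyhedra are pairwise disjoint. Each $\mathcal Q_i$ meets $\mathcal K$ exactly in the triangle
\[
T_i=\{\,x\geqslant0,\ \ y\geqslant0,\ \ z=0,\ \ x+y\leqslant\varepsilon\,\},
\]
which is a face of $\mathcal Q_i$ and lies on a face of $\mathcal K$. Hence $\cP=\mathcal K\cup\mathcal Q_1\cup\dots\cup\mathcal Q_r$ is a 0-genus polyhedron.

There is a neighborhood $U_i$ of $v_i$, independent of $\varepsilon$, in which $\cP$ coincides with
\[
\{\,x\geqslant0,\ y\geqslant0,\ z\geqslant-\varepsilon\,\}\ \setminus\ \{\,z<0,\ x+y+z>\varepsilon\,\}.
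\]
This is a convex set minus an open dihedral wedge, so it is locally convex away from the axis of the wedge. Its only notch is the side of $T_i$ on which $x+y=\varepsilon$. Away from the pockets, $\cP$ coincides with $\mathcal K$. Thus $\cP$ has exactly $r$ notches.

\paragraph{Hiding places.}
Let $w_i=(\varepsilon,\varepsilon,-\varepsilon)\in\mathcal Q_i$. We claim that every point $u$ seen by $w_i$ is within distance $O(\varepsilon)$ of $v_i$. This is clear if $u\in\mathcal Q_i$. Otherwise the segment $[w_i,u]$ leaves $\mathcal Q_i$ at a point $d\in T_i$. The point $d'=w_i+3(d-w_i)$ is within distance $O(\varepsilon)$ of $v_i$, so it lies in $U_i$. Its coordinates satisfy
\[
x+y\leqslant2\varepsilon+3(\varepsilon-2\varepsilon)<0,
\]
so $d'\notin\cP$. Therefore $u$ lies between $d$ and $d'$, which proves the claim.

Suppose that $w_i,w_j\in\cV(\ell)$ for some guard $\ell$ and some $i\neq j$. Then $\ell$ contains a point within $O(\varepsilon)$ of $v_i$ and a point within $O(\varepsilon)$ of $v_j$. It also contains their midpoint, which is within $O(\varepsilon)$ of the midpoint of $[v_i,v_j]$. The implied constants do not depend on $\ell$. So, for small enough $\varepsilon$, this point of $\ell$ is interior to $\mathcal K$, contradicting $\ell\subset\partial\cP$.

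With fewer than $r$ guards, some $w_i$ is therefore visible to none of them, and an intruder who stays there is never caught.
\end{proof}

\section{Concluding remarks}\label{conclusions}

\subsubsection*{Summary}
Theorem~\ref{main} proves the conjecture of Viglietta and Monge. Together with Theorem~\ref{lower}, it shows that $r$ guards are always sufficient, and sometimes necessary, to search a polyhedron with $r>0$ notches. The polyhedra of Theorem~\ref{lower} need $r$ guards even to be seen. In the worst case for a given $r$, a moving intruder thus costs no more guards than a stationary one.

\subsubsection*{Further work}
With $r$ guards, our bound on the search time is linear in $r$, while with $2r-1$ guards it is constant. We do not know whether one guard per notch always allows a search in constant time, or even in time $o(r)$.

The polyhedra of Theorem~\ref{lower} are not orthogonal. Our results therefore leave open the question, raised in \cite{vig}, of whether the bound $r$ can be reduced by a constant factor for orthogonal polyhedra.

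\end{document}
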